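\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\scc}{\mathrm{scc}}

\begin{document}

\title[Finite covers of cubulated hyperbolic groups]
{Finite covers of cubulated hyperbolic groups:\\
fixed vectors and non-kernel homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a torsion-free hyperbolic group which acts properly and cocompactly
on a CAT(0) cube complex, and let $\phi$ be a homomorphism from $\pi$ onto a finite
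group $Q$. We construct a finite cover with one integral cohomology class that is
nonzero on every elevation of every loop outside $\ker \phi$. Hence $\pi$ has a
representation with finite image in which no element outside $\ker \phi$ has the
eigenvalue 1. Earlier results of this kind concern free groups with $Q$ solvable
and closed surface groups with $Q$ of odd order.

This settles the problem of non-kernel homology for all finite quotients of
hyperbolic surface groups: in suitable covers, the elevations of the loops outside
$\ker \phi$ span an arbitrarily small fraction of the rational homology. We also
show that a closed hyperbolic 3-manifold has a virtual fibre which contains no
power of any such loop.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\pi$ be a group and let $A \subset \pi$ be a subgroup of finite index. For
$g \in \pi$ we denote by $g_A$ the smallest positive power of $g$ that lies in $A$.
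If $\pi$ is the fundamental group of a space, the elements $(hgh^{-1})_A$ with
$h \in \pi$ represent the elevations of the loop $g$ to the cover defined by $A$.

March\'e and Looijenga asked whether the homology of a finite cover of a surface is
spanned by elevations of simple closed curves, see \cite[\S 1]{MaPu}. The essential
simple closed curves all survive in one finite quotient of the fundamental group.
This leads to a more general problem, studied by Klukowski \cite{Klu}. Given a
homomorphism $\phi$ from $\pi$ onto a finite group, define the \emph{non-kernel
homology} of $A$ as
\[
H_1^\phi (A;\Q) = \mathrm{span} \{ [g_A] : g \in \pi \setminus \ker \phi \}
\subset H_1 (A;\Q) .
\]
Is this a proper subspace for some $A$? By an observation of Farb and Hensel
\cite{FaHe}, for free groups and surface groups it suffices to find a
representation of $\pi$, with finite image, in which no element outside $\ker \phi$
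fixes a nonzero vector.

We will construct such representations for every finite quotient, and for a much
larger class of groups. Call a group \emph{cubulated} if it acts properly and
cocompactly on a CAT(0) cube complex. Examples of cubulated hyperbolic groups are
finitely generated free groups, hyperbolic surface groups, finitely presented
$C'(1/6)$ groups \cite{Wis} and fundamental groups of closed hyperbolic
3-manifolds \cite{KaMa,BeWi}.

\begin{thmintro}\label{thm:main}
Let $\pi$ be a torsion-free cubulated hyperbolic group and let $\phi$ be a
homomorphism from $\pi$ onto a finite group $Q$.
\begin{enumerate}
\item There exist a subgroup $A \subset \pi$ of finite index and a homomorphism
$\lambda : A \to \Z$ such that $\lambda (g_A) \neq 0$ for all
$g \in \pi \setminus \ker \phi$. More precisely, no prime that divides the order
of $\phi (g)$ divides $\lambda (g_A)$.
\item There exists a nonzero finite dimensional complex representation of $\pi$,
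with finite image, in which no element of $\pi \setminus \ker \phi$ has the
eigenvalue 1.
\end{enumerate}
\end{thmintro}

Part (2) is optimal. Indeed, a set of elements without the eigenvalue 1 is disjoint
from the kernel of the representation, and that kernel has finite index. Neither
hyperbolicity nor the absence of torsion can be omitted. If $Q = (\Z / p \Z)^2$ and
$\pi$ is $\Z^2$ or $Q$, then every character of $\pi$ of finite order is trivial on
some element outside $\ker \phi$.

Several special cases precede Theorem \ref{thm:main}. Koberda and Santharoubane
\cite{KoSa} showed that elevations of simple closed curves need not span the
integral homology. Malestein and Putman \cite{MaPu} proved part (2) for $\pi$ free
and $Q = H_1 (\pi;\F_p)$, and deduced the corresponding rational statement for
punctured surfaces. Related finite $p$-groups occur in Scoppola's work on
Frobenius--Wielandt complements \cite{Sco}. The closest result to ours is
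\cite[Theorem 2]{Klu}. It says that the non-kernel homology is a proper subspace in
some cover, provided that $\pi$ is the group of a punctured surface and $Q$ is
solvable, or that $\pi$ is the group of a closed surface and $Q$ has odd order. The
remaining finite quotients are left open there.

The main difficulty lies in the relations of $\pi$. Klukowski handles the surface
relation with an explicit homomorphism to a quaternion algebra over a ring of power
series. We use the walls of a cube complex instead. We know of no earlier result of
this kind for closed hyperbolic manifolds of dimension at least three. On the other
hand, our proof uses compactness, and unlike \cite{MaPu,Klu} it gives no control
over the index of $A$ or over its prime factors.

Because $\lambda$ is an integral class, it defines infinite towers of cyclic
covers. Along these the non-kernel homology becomes negligible.

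\begin{thmintro}\label{thm:homology}
Let $\pi$ and $\phi$ be as in Theorem \ref{thm:main}. Assume that $\pi$ has a
finite presentation with at least two more generators than relators, for instance
that it is the fundamental group of a compact surface of negative Euler
characteristic.
\begin{enumerate}
\item For every $\epsilon > 0$ there is a subgroup $B \subset \pi$ of finite index
with
\[
\dim H_1^\phi (B;\Q) < \epsilon \dim H_1 (B;\Q) .
\]
\item There is a normal subgroup $B \subset \pi$ of finite index with
$H_1^\phi (B;\Q) \neq H_1 (B;\Q)$.
\end{enumerate}
\end{thmintro}

For simple closed curves one can say more. Proposition \ref{prop:scc} provides a
tower of covers of a closed surface in which their elevations span a space of
constant dimension. It also gives a negative answer to a question of Boggi, Putman
and Salter \cite[\S 1]{BPS}, who asked whether the intersection form is unimodular
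on the integral span of these elevations.

In dimension three, Theorem \ref{thm:main} refines Agol's virtual fibering theorem.

\begin{thmintro}\label{thm:fibre}
Let $M$ be a closed hyperbolic 3-manifold and let $\phi$ be a homomorphism from
$\pi_1 (M)$ onto a finite group. Then $M$ has a finite cover which fibres over the
circle, with connected fibre $S$, such that every element of $\pi_1 (M)$ with a
positive power in $\pi_1 (S)$ belongs to $\ker \phi$.
\end{thmintro}

We now outline the argument. Section \ref{sec:prelim} lists the facts about special
cube complexes that we take from the literature. In Section \ref{sec:statement} we
formulate a version of Theorem \ref{thm:main} for such complexes, in which $\phi$
is replaced by intersection numbers with walls. Its proof occupies the next three
sections.

The basic device comes from \cite{MaPu,Klu}: in a suitable finite $p$-group the
$p^k$-th power of an element is central, and it is a prescribed polynomial in the
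homology class of that element. For a free group every homogeneous polynomial of
degree $p^k$ is available. In Section \ref{sec:unitri} we show that a special cube
complex provides those monomials in which consecutive variables belong to walls
that do not cross. These suffice if the relevant walls met by a loop can be linked
by chains of non-crossing walls. Hyperbolicity enters in Section
\ref{sec:translates}, where we create such links in a finite cover, simultaneously
for all the loops under consideration. The two ingredients are combined in Section
\ref{sec:proofspecial}.

In Section \ref{sec:proofgeneral} we pass from special cube complexes to arbitrary
$\pi$ and $\phi$. This needs the fact that every pro-$p$ element of the profinite
completion is detected by a wall in some finite cover, which is proven in the
appendix. The applications are in Section \ref{sec:applications}.

\section{Preliminaries}
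\label{sec:prelim}

Throughout, $p$ denotes a prime and $v_p$ the $p$-adic valuation, with
$v_p (0) = \infty$. For subgroups $B \subset A \subset \pi$ of finite index we have
$g_B = (g_A)_B$.

The profinite completion of a group $G$ is written $\wh G$, and a bar denotes
closure in $\wh G$. When $p$ is fixed, a homomorphism $\ell : G \to \Z$ extends to
a continuous homomorphism $\wh G \to \Z_p$, which we also call $\ell$.
Homomorphisms to finite groups are extended in the same way. A \emph{pro-$p$
element} of $\wh G$ is one that topologically generates a pro-$p$ group.

We call a compact connected cube complex $X$ \emph{special} if it admits a local
isometry to the Salvetti complex of a finitely generated right-angled Artin group
\cite{HaWi}. Finite covers of $X$ are again special. We fix such a local isometry,
and we use it to orient the edges of $X$ and of all its covers. Opposite sides of a
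square then point in the same direction.

A \emph{wall} is an equivalence class of edges, for the relation generated by being
opposite sides of a square. Two walls \emph{cross} if they contain adjacent sides
of some square. Adjacent sides have different images in the Salvetti complex, while
all edges of a wall have the same image. Hence no wall crosses itself. It follows
that
\begin{equation}\label{eq:nocross}
\text{in a cover of $X$, two walls over the same wall of $X$ do not cross.}
\end{equation}

Write $G = \pi_1 (X)$. For a wall $w$ of $X$, let $\ell_w : G \to \Z$ count with
signs how often a loop traverses an edge of $w$. A \emph{wall homomorphism} on $G$
is an integral linear combination of the $\ell_w$. The same term is used for
subgroups of finite index, with respect to the associated covers. Restrictions of
wall homomorphisms are wall homomorphisms. If $Y \to X$ is the cover associated to
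a normal subgroup $R$ of finite index, then $G$ permutes the walls $W$ of $Y$ and
\begin{equation}\label{eq:deck}
\ell_{gW} (g r g^{-1}) = \ell_W (r) \qquad g \in G, \, r \in R .
\end{equation}

Let $\wt X$ be the universal cover of $X$, with base vertex $o$. For a vertex $y$
of $\wt X$, let $L_w (y)$ be the signed number of edges over $w$ on any path from
$o$ to $y$. Then
\begin{equation}\label{eq:height}
L_w (g y) = \ell_w (g) + L_w (y) \qquad g \in G .
\end{equation}
Let $H$ be a wall of $\wt X$ over $w$. The initial vertices of any two edges of $H$
are joined by a path whose edges belong to walls that cross $H$. By
\eqref{eq:nocross}, $L_w$ takes a single value $L_w (H)$ on these vertices. Now
\eqref{eq:height} shows that
\begin{equation}\label{eq:stab}
\ell_w \text{ vanishes on the stabilizer } G_H \text{ of } H .
\end{equation}
The walls over $w$ form one $G$-orbit. The group $G_H$ has finitely many orbits on
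the edges of $H$, and therefore finitely many orbits on the walls that cross $H$.
It acts cocompactly on the hyperplane dual to $H$, which is convex. So when $G$ is
hyperbolic, $G_H$ is quasiconvex.

We will use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{\cite[Theorem 1.1]{Ago}} Let a torsion-free hyperbolic group $\pi$
act properly and cocompactly on a CAT(0) cube complex $\wt X$. Then $\pi$ has a
normal subgroup $G$ of finite index such that $G \backslash \wt X$ is special.
\item \textup{\cite[Theorem 1.3 and \S 6]{HaWi}} Let $X$ be special. The local
isometry embeds $\pi_1 (X)$ as a retract of a finite index subgroup of the
right-angled Artin group. If $\pi_1 (X)$ is hyperbolic, its quasiconvex subgroups
are separable, that is, they are intersections of subgroups of finite index.
\item \textup{\cite{Sch,MiZa}} A group $\pi$ as in (1) is good in the sense of
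Serre: $H^n (\wh \pi ; V) \cong H^n (\pi ; V)$ for all $n$ and all finite
$\pi$-modules $V$.
\item \textup{\cite[Theorem 1]{Git}} Let $U,V$ be quasiconvex subgroups of a
hyperbolic group and put $C = U \cap V$. There is a finite set $E$, disjoint from
$C$, with the following property. If $U' \subset U$ and $V' \subset V$ are
quasiconvex subgroups which contain $C$ and do not meet $E$, then
$\langle U',V' \rangle$ is quasiconvex and naturally isomorphic to $U' *_C V'$.
\end{enumerate}
\end{thm}

A group $\pi$ as in (1) has a finite classifying space. By (3) the cohomological
dimension of $\wh \pi$ is finite, and hence
\begin{equation}\label{eq:tf}
\wh \pi \text{ is torsion-free.}
\end{equation}

\section{Statement of main theorem for special cube complexes}
\label{sec:statement}

Let $X$ be a special cube complex with fundamental group $G$. For $g \in G$ we put
\[
d_p (g) = \min \{ v_p (\ell_w (g)) : w \text{ is a wall of } X \} .
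\]

\begin{thm}\label{thm:special}
Assume that $G$ is hyperbolic. Let $N$ be a squarefree positive integer and let
$c \geq 0$ be an integer. There exist a subgroup $A \subset G$ of finite index and
a wall homomorphism $\lambda : A \to \Z$ such that, for all $g \in G$ and all
primes $p$ dividing $N$,
\[
d_p (g) \leq c \quad \Longrightarrow \quad \lambda (g_A) \not\equiv 0 \pmod p .
\]
\end{thm}

Thus finitely many homomorphisms, at least one of which detects each loop in
question, can be replaced by a single homomorphism on a finite cover.

\section{Unitriangular representations}
\label{sec:unitri}

In this section we fix a prime $p$ and a special cube complex $Y$, with fundamental
group $R$ and set of walls $\mc W$. Hyperbolicity is not needed here. We define a
homomorphism
\[
\xi : R \to \F_p^{\mc W}, \qquad \xi (r)_W = \ell_W (r) \bmod p .
\]
We make $\mc W$ into a graph by joining two distinct walls if they do \emph{not}
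cross. A vector $x \in \F_p^{\mc W}$ is called \emph{connected} if its support
spans a nonempty connected subgraph. Every $x$ is a sum of connected vectors $x_B$,
obtained by restricting $x$ to the connected components $B$ of its support. We call
these the \emph{components} of $x$.

A sequence of walls $\omega = (W_1, \ldots, W_n)$ is a \emph{chain} if, for all
$i < n$, the walls $W_i$ and $W_{i+1}$ do not cross. Consecutive terms may be
equal. To $\omega$ we associate the function
$m_\omega (x) = x_{W_1} \cdots x_{W_n}$ on $\F_p^{\mc W}$.

\begin{lemma}\label{lem:interpolation}
Let $\mc C$ be a set of connected vectors which is stable under $\F_p^\times$.
There exist a power $n$ of $p$ and a linear combination
$f = \sum_\omega c_\omega m_\omega$, over chains of length $n$, such that
$f(x) \neq 0$ whenever exactly one component of $x$ belongs to $\mc C$.
\end{lemma}
\begin{proof}
Call a function $h$ homogeneous if $h(tx) = t h(x)$ for all $t \in \F_p^\times$.
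The action of $\F_p^\times$ on the connected vectors is free, so on that set we can
choose a homogeneous $\F_p$-valued function $h$ which is nonzero precisely on
$\mc C$.

For a nonempty connected set $S \subset \mc W$, consider the monomials
\begin{equation}\label{eq:monomials}
\prod\nolimits_{W \in S} x_W^{e_W} \quad \text{with} \quad 1 \leq e_W \leq p-1,
\quad \sum\nolimits_{W \in S} e_W \equiv 1 \pmod{p-1} .
\end{equation}
On the vectors with support $S$, which form the group $(\F_p^\times)^S$, they give
a basis of the homogeneous functions. They vanish on all vectors whose support does
not contain $S$. Treating the sets $S$ in order of increasing size, we obtain a
linear combination $f$ of such monomials which equals $h$ on all connected vectors.

A connected set $S$ inside the support of $x$ lies in exactly one component of that
support. Hence each monomial \eqref{eq:monomials} is additive over components, and
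\[
f(x) = \sum\nolimits_B f(x_B) = \sum\nolimits_B h(x_B) .
\]
This is nonzero if exactly one $x_B$ belongs to \(\mc C\).

It remains to write \eqref{eq:monomials} as some $m_\omega$. Take a walk in $S$
that visits every element of $S$. By repeating terms we get a chain in which each
$W \in S$ occurs a positive number of times, congruent to $e_W$ modulo $p-1$. Its
function is \eqref{eq:monomials} and its length is congruent to 1 modulo $p-1$.
Repeating a term $p-1$ more times does not change the function. So every
sufficiently large power of $p$ can be attained as the length.
\end{proof}

Now we realize $f$ by $n$-th powers in a finite $p$-group. For a graph $Y$ this is
essentially the construction from \cite{MaPu,Klu}. The condition defining a chain
is a cochain version of the vanishing of consecutive cup products, which is
familiar from the relation between unitriangular representations and Massey
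products \cite{Dwy}.

\begin{prop}\label{prop:unitri}
Let $\mc C$ be as in Lemma \ref{lem:interpolation}. There exist a normal subgroup
$A_p \subset R$, whose index is a power of $p$, and a wall homomorphism
$\lambda_p : A_p \to \Z$ with the following property. If $r \in R$ and exactly one
component of $\xi (r)$ belongs to $\mc C$, then
$\lambda_p (r_{A_p}) \not\equiv 0 \pmod p$.
\end{prop}
\begin{proof}
Take $n$ and $f = \sum_\omega c_\omega m_\omega$ from Lemma
\ref{lem:interpolation}. Let $e_{i,j}$ with $0 \leq i,j \leq n$ be the matrix units
over $\F_p$. For a chain $\omega = (W_1,\ldots,W_n)$ and a wall $W$ we put
\[
E^\omega_W = \sum\nolimits_{i \, : \, W_i = W} e_{i-1,i} .
\]
Crossing walls are never consecutive in $\omega$, so
\begin{equation}\label{eq:EE}
E^\omega_W E^\omega_{W'} = E^\omega_{W'} E^\omega_W = 0 \quad
\text{if $W$ and $W'$ cross.}
\end{equation}
We attach a unitriangular matrix $T_\omega (y)$ to every vertex $y$ of the
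universal cover $\wt Y$. It is determined by $T_\omega (o) = 1$ and
\[
T_\omega (y') = T_\omega (y) (1 + E^\omega_W) \quad
\text{for an edge from $y$ to $y'$ that lies over } W .
\]
By \eqref{eq:EE} this rule is consistent around every square. As $\wt Y$ is simply
connected, $T_\omega$ is well-defined. Put $\rho_\omega (r) = T_\omega (r o)$. Then
$T_\omega (r y) = \rho_\omega (r) T_\omega (y)$, so $\rho_\omega$ is a
representation of $R$.

The matrix $\rho_\omega (r) - 1$ is strictly upper triangular, and its entry in
position $(i-1,i)$ is $\xi (r)_{W_i}$. Since $n$ is a power of $p$,
\begin{equation}\label{eq:power}
\rho_\omega (r^n) = 1 + (\rho_\omega (r) - 1)^n = 1 + m_\omega (\xi (r)) \, e_{0,n} .
\end{equation}
The matrices $1 + \F_p e_{0,n}$ form a central subgroup of the unitriangular group.
Therefore
\[
A_p = \{ r \in R : \rho_\omega (r) \in 1 + \F_p e_{0,n}
\text{ for all chains $\omega$ of length } n \}
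\]
is a normal subgroup of $p$-power index, and
\[
\chi : A_p \to \F_p, \qquad \chi (a) = \sum\nolimits_\omega c_\omega \, \rho_\omega (a)_{0,n}
\]
is a homomorphism. By \eqref{eq:power}, $r^n \in A_p$ and $\chi (r^n) = f(\xi (r))$.
For $r$ as in the statement this is nonzero. As $r^n$ is a power of $r_{A_p}$, it
follows that $\chi (r_{A_p}) \neq 0$.

Finally we lift $\chi$ to $\Z$. Put $F(y) = \sum_\omega c_\omega T_\omega (y)_{0,n}$,
so that $F(ay) = \chi (a) + F(y)$ for $a \in A_p$. For an edge $e$ from $y$ to $y'$
over $W$, let
\[
\delta (e) = F(y') - F(y) =
\sum\nolimits_\omega c_\omega \big( T_\omega (y) E^\omega_W \big)_{0,n} .
\]
The function $\delta$ is $A_p$-invariant. If $e_1$ is opposite to $e$ in a square,
with initial vertex $y_1$, then
$T_\omega (y_1) = T_\omega (y) (1 + E^\omega_{W'})^{\pm 1}$ for a wall $W'$ that
crosses $W$. From \eqref{eq:EE} we get $\delta (e_1) = \delta (e)$. Thus $\delta$
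descends to an $\F_p$-valued function on the walls of $A_p \backslash \wt Y$. Its
signed sum along a path from $o$ to $ao$ is $\chi (a)$. Lifting its values to
integers, we obtain a wall homomorphism $\lambda_p$ which reduces to $\chi$ modulo
$p$.
\end{proof}

\section{Translates of walls}
\label{sec:translates}

Let $X$ be special, with hyperbolic fundamental group $G$. We need to know that a
product of two closed subgroups of $\wh G$, coming from walls, contains no
unexpected subgroups. The use of amalgams to study $\wh G$ is in the spirit of
\cite{WiZa}.

\begin{lemma}\label{lem:product}
Let $U,V \subset G$ be quasiconvex subgroups. There exist subgroups
$U' \subset U$ and $V' \subset V$ of finite index such that, for $z \in \wh G$,
\[
z, z^2 \in \ov{U'} \; \ov{V'} \quad \Longrightarrow \quad z \in \ov{U'} \cup \ov{V'} .
\]
\end{lemma}
\begin{proof}
The group $C = U \cap V$ is quasiconvex \cite[Proposition III.$\Gamma$.4.13]{BrHa},
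hence separable by Theorem \ref{thm:known}.(2). Choose a finite index subgroup
$K \subset G$ which contains $C$ and avoids the set $E$ from Theorem
\ref{thm:known}.(4). Put $U' = U \cap K$ and $V' = V \cap K$. Then
$J = \langle U',V' \rangle$ is quasiconvex and isomorphic to $U' *_C V'$. All finite
index subgroups of $J$ are separable in $G$, so every homomorphism from $J$ to a
finite group extends continuously to $\ov J$.

Write $z = uv$ and $z^2 = u_1 v_1$, with $u,u_1 \in \ov{U'}$ and
$v,v_1 \in \ov{V'}$. We are done if $u$ or $v$ lies in $\ov C$. Suppose that
neither does. Then there is a homomorphism $\psi$ from $G$ to a finite group with
$\psi (u), \psi (v) \notin \psi (C)$. Consider the abstract amalgam
\[
J_\psi = \psi (U') *_{\psi (C)} \psi (V') .
\]
In $J_\psi$ the word $\psi (u) \psi (v) \psi (u) \psi (v)$ is reduced of length
four, so it differs from $\psi (u_1) \psi (v_1)$. An amalgam of finite groups is
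virtually free, and hence residually finite. Therefore these two elements remain
distinct in some finite quotient $P$ of $J_\psi$.

The composition $J \to J_\psi \to P$ extends to $\ov J$. By continuity, the
extension is given on $\ov{U'}$ by $\psi$ followed by $\psi (U') \to P$, and
likewise on $\ov{V'}$. So it separates $uvuv$ from $u_1 v_1$, although both are
equal to $z^2$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:translates}
Let $N$ and $c$ be as in Theorem \ref{thm:special}. There is a normal subgroup
$R_0 \subset G$ of finite index such that the following holds for every finite
regular cover $Y \to X$ with $\pi_1 (Y) \subset R_0$.

Let $p$ divide $N$, let $g \in G$ and let $W,W'$ be walls of $Y$ over walls $w,w'$
of $X$. If
\begin{equation}\label{eq:bounded}
v_p (\ell_w (g)) \leq c \quad \text{and} \quad v_p (\ell_{w'} (g)) \leq c ,
\end{equation}
then there is an $a \in \Z$ such that $W$ and $g^a W'$ do not cross.
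\end{prop}
\begin{proof}
Crossing walls project to crossing walls, so the property passes from one cover to
all further regular covers of $X$. There are finitely many triples $(p,w,w')$.
Hence it suffices to fix one triple and to find one cover that works for it.

Choose walls $H,H'$ of $\wt X$ over $w,w'$ and put
\[
D = \{ g \in G : H \text{ and } gH' \text{ cross} \} .
\]
This is a finite union of double cosets $G_H g_i G_{H'}$. For a normal subgroup
$R \subset G$, the images of $uH$ and $u'H'$ in $R \backslash \wt X$ cross if and
only if $u^{-1} u' \in DR$.

Suppose that no cover works. For each normal subgroup $R$ of finite index, consider
the set of triples $(g,u,u') \in \wh G^3$ such that $g$ satisfies
\eqref{eq:bounded} and
\[
u^{-1} g^a u' \in \ov D \, \ov R \quad \text{for all } a \in \Z .
\]
These sets are closed and nonempty, and they shrink with $R$. By compactness they
have a common point $(g,u,u')$. Since $\bigcap_R \ov D \, \ov R = \ov D$, the
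closed subgroup $\Lambda$ generated by $g$ is contained in $u \ov D u'^{-1}$.

Apply Lemma \ref{lem:product} to each of the pairs $U = G_H$,
$V = g_i G_{H'} g_i^{-1}$. Then $\Lambda$ is covered by finitely many closed sets
of the form $\alpha \ov{U'} \, \ov{V'} \beta$, with $\alpha, \beta \in \wh G$ and
with $U',V'$ as in that lemma. One of these has nonempty interior in $\Lambda$, so
it contains a coset $g_0 \Lambda'$ of an open subgroup $\Lambda' \subset \Lambda$.
Write $g_0 = \alpha u_0 v_0 \beta$ with $u_0 \in \ov{U'}$ and $v_0 \in \ov{V'}$,
and put $\gamma = v_0 \beta$. Then
\[
\gamma \Lambda' \gamma^{-1} \subset u_0^{-1} \, \ov{U'} \; \ov{V'} \, v_0^{-1}
= \ov{U'} \; \ov{V'} .
\]
Let $s = [\Lambda : \Lambda']$ and $z = \gamma g^s \gamma^{-1}$. Lemma
\ref{lem:product} says that $z \in \ov{U'}$ or $z \in \ov{V'}$. By \eqref{eq:stab},
$\ell_w (z) = 0$ or $\ell_{w'} (z) = 0$. But these elements of $\Z_p$ equal
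$s \, \ell_w (g)$ and $s \, \ell_{w'} (g)$, which are nonzero by
\eqref{eq:bounded}. This contradiction completes the proof.
\end{proof}

\section{Proof of main theorem for special cube complexes}
\label{sec:proofspecial}

We keep the notations of Theorem \ref{thm:special}. Let $R_0$ be as in Proposition
\ref{prop:translates} and choose an integer $k$ with
\begin{equation}\label{eq:k}
k \geq c + v_p ([G:R_0]) \quad \text{for all primes $p$ dividing } N .
\end{equation}
We put $q = N^k$ and
\[
R = \{ r \in R_0 : \ell_w (r) \in q \Z \text{ for all walls $w$ of } X \} .
\]
Let $Y \to X$ be the associated finite regular cover and let $\mc W$ be its set of
walls.

For a wall $w$ of $X$, consider the walls $H$ of $\wt X$ over $w$ with
$L_w (H) \in q \Z$. By \eqref{eq:height} they form an $R$-stable set. Let
$S_w \subset \mc W$ be its image. The function $\lceil L_w / q \rceil$ increases by
one along the edges of these walls $H$, and it does not change along any other
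edge. Hence
\begin{equation}\label{eq:Sw}
\sum\nolimits_{W \in S_w} \ell_W (r) = \ell_w (r) / q \qquad r \in R .
\end{equation}
Fix a prime $p$ dividing $N$. In the setting of Section \ref{sec:unitri} we define
$\sigma_w (x) = \sum_{W \in S_w} x_W$ and
\[
\mc C = \{ x \in \F_p^{\mc W} : x \text{ is connected and }
\sigma_w (x) \neq 0 \text{ for some } w \} .
\]

\begin{lemma}\label{lem:one}
Let $g \in G$ with $d_p (g) \leq c$. Then exactly one component of $\xi (g_R)$
belongs to $\mc C$.
\end{lemma}
\begin{proof}
Write $d = d_p (g)$, $g_R = g^t$ and $x = \xi (g_R)$. The number $t$ is the least
common multiple of the order of $g$ in $G / R_0$ and the order of the vector
$(\ell_w (g))_w$ modulo $q$. The latter order has $p$-adic valuation $k - d$. By
\eqref{eq:k}, $v_p (t) = k - d$ as well. Now \eqref{eq:Sw} shows that
$\sigma_w (x)$ is the reduction of the integer $t \, \ell_w (g) / q$, whose
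valuation is $v_p (\ell_w (g)) - d$. Thus
\[
\sigma_w (x) \neq 0 \quad \Longleftrightarrow \quad v_p (\ell_w (g)) = d .
\]
We call such a wall $w$ active. By the definition of $d$, active walls exist.

By \eqref{eq:nocross}, the walls in the support of $x$ that lie over a given $w$
all belong to one component $B(w)$ of the support, if there are any. Then
$\sigma_w (x_B)$ equals $\sigma_w (x)$ for $B = B(w)$, and it is zero for all other
components $B$. So the components of $x$ in $\mc C$ are precisely the $x_{B(w)}$
with $w$ active.

Let $w$ and $w'$ be active, and choose walls $W,W'$ over them in the support of
$x$. By Proposition \ref{prop:translates}, some $g^a W'$ does not cross $W$. Since
$g$ commutes with $g_R$, \eqref{eq:deck} shows that $g^a W'$ is also in the support
of $x$. It lies over $w'$, so $B(w) = B(w')$.
\end{proof}

\emph{Proof of Theorem \ref{thm:special}.}\\
For each prime $p$ dividing $N$, we apply Proposition \ref{prop:unitri} to $Y$ and
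the above set $\mc C$. This gives $A_p$ and $\lambda_p$. We define
\[
A = \bigcap\nolimits_{p \mid N} A_p \quad \text{and} \quad
\lambda = \sum\nolimits_{p \mid N} \frac{N}{p} \, \lambda_p \big|_A .
\]
(For $N = 1$ there is nothing to prove.) Suppose that $d_p (g) \leq c$. By Lemma
\ref{lem:one}, $\lambda_p (g_{A_p})$ is prime to $p$. The group $A_p / A$ embeds in
the product of the groups $R / A_{p'}$ with $p' \neq p$, so its order is prime to
$p$. Hence $g_A = (g_{A_p})^s$ with $s$ prime to $p$, and
\[
\lambda (g_A) \equiv \frac{N}{p} \, s \, \lambda_p (g_{A_p}) \not\equiv 0 \pmod p .
\qquad \Box
\]

\section{Proof of main theorem for cubulated groups}
\label{sec:proofgeneral}

Let $\phi : \pi \to Q$ be as in Theorem \ref{thm:main}, and let $\wt X$ be a CAT(0)
cube complex on which $\pi$ acts properly and cocompactly. From now on $N$ is the
product of the primes that divide $|Q|$.

\begin{lemma}\label{lem:uniform}
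There exist a normal subgroup $G \subset \pi$ of finite index and an integer
$c \geq 0$ such that $G \backslash \wt X$ is special and such that
$d_p (g_G) \leq c$ whenever $g \in \pi$ and $p$ divides the order of $\phi (g)$.
\end{lemma}
\begin{proof}
Let $G_0$ be a subgroup as in Theorem \ref{thm:known}.(1). We let $G$ run through
the finite index normal subgroups of $\pi$ that are contained in $G_0$. Fix a prime
$p$ dividing $N$ and put
\begin{align*}
\Omega_p & = \{ x \in \wh \pi : p \text{ divides the order of } \phi (x) \}, \\
O_{p,G} & = \{ x \in \wh \pi : \ell (x^{[\pi : G]}) \neq 0 \text{ in $\Z_p$,
for some wall homomorphism $\ell$ on } G \} .
\end{align*}
The set $\Omega_p$ is compact and the sets $O_{p,G}$ are open. Since $\Z_p$ is
torsion-free, $O_{p,G} \subset O_{p,G'}$ whenever $G' \subset G$.

We claim that the $O_{p,G}$ cover $\Omega_p$. Let $x \in \Omega_p$ and let $x_p$ be
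its $p$-component in the procyclic group generated by $x$. Then $x_p \neq 1$. By
\eqref{eq:tf}, $y = x_p^{[\pi : G_0]}$ is a nontrivial pro-$p$ element of
$\ov{G_0} = \wh{G_0}$. Proposition \ref{prop:detect} provides a finite index
subgroup $K \subset G_0$ with $y \in \ov K$, and a wall homomorphism $\ell$ on $K$
with $\ell (y) \neq 0$. Take $G \subset K$ and write $m = [\pi : G]$. A continuous
homomorphism to $\Z_p$ sees only the $p$-component, so
\[
\ell (x^m) = \ell (x_p^m) = [G_0 : G] \, \ell (y) \neq 0 .
\]
This proves the claim.

By compactness there is one $G$ with $\Omega_p \subset O_{p,G}$ for all $p$
dividing $N$. Let $w$ run through the walls of $G \backslash \wt X$. On $\Omega_p$
the function $x \mapsto \min_w v_p (\ell_w (x^{[\pi : G]}))$ is finite and locally
constant. Hence it is bounded, by a number $c$ which we may take to be independent
of $p$. For $g \in \pi \cap \Omega_p$ the element $g^{[\pi : G]}$ is a power of
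$g_G$, so $d_p (g_G) \leq d_p (g^{[\pi : G]}) \leq c$.
\end{proof}

\emph{Proof of Theorem \ref{thm:main}.}\\
(1) Take $G$ and $c$ from Lemma \ref{lem:uniform}, and apply Theorem
\ref{thm:special} to $G \backslash \wt X$, $N$ and $c$. As $g_A = (g_G)_A$, the
resulting pair $(A,\lambda)$ has the required property.

(2) Let $\zeta$ be a primitive $N$-th root of unity. Consider the representation of
$\pi$ induced from the character $a \mapsto \zeta^{\lambda (a)}$ of $A$. Its image
consists of monomial matrices whose nonzero entries are powers of $\zeta$, so it is
finite. The underlying space is a direct sum of lines indexed by $\pi / A$.

Let $g \in \pi \setminus \ker \phi$ and $h \in \pi$. A positive power of $g$
stabilizes the line indexed by $hA$ and acts on it as
$\zeta^{\lambda ((h^{-1} g h)_A)}$. By part (1) the exponent is not divisible by
$N$, so this scalar is not 1. Hence the coordinate at $hA$ of any $g$-fixed vector
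is zero. As $h$ was arbitrary, $g$ fixes no nonzero vector. $\qquad \Box$

\section{Non-kernel homology and virtual fibres}
\label{sec:applications}

For trivial $Q$, Theorem \ref{thm:homology} is obvious and Theorem \ref{thm:fibre}
is the virtual fibering theorem \cite[Theorem 9.2]{Ago}. So we assume that
$Q \neq 1$, and we take $(A,\lambda)$ from Theorem \ref{thm:main}. Then
$\lambda \neq 0$. Dividing it by a generator of its image, we may assume that
$\lambda$ is surjective.\\

\emph{Proof of Theorem \ref{thm:homology}.}\\
(1) Put $B_r = \lambda^{-1} (N^r \Z)$. The group $A / B_r \cong \Z / N^r \Z$ acts
by conjugation on $H_1 (B_r ; \Q)$. Let $C_p$ be its Sylow $p$-subgroup.

Suppose that $p$ divides the order of $\phi (g)$. As $\lambda (g_A)$ is prime to
$p$, the subgroup of $A / B_r$ generated by $g_A$ contains $C_p$. Since $g_A$
commutes with $g_{B_r}$, the class $[g_{B_r}]$ is fixed by $C_p$. Therefore
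\[
H_1^\phi (B_r ; \Q) \subset \sum\nolimits_{p \mid N} H_1 (B_r ; \Q)^{C_p} .
\]
By the transfer, $H_1 (B_r ; \Q)^{C_p}$ is isomorphic to the first rational
homology of the preimage of $C_p$ in $A$. That preimage has index $(N/p)^r$. If $A$
has $d$ generators, the Schreier formula gives
\[
\dim H_1^\phi (B_r ; \Q) \leq d \, N^r \sum\nolimits_{p \mid N} p^{-r} .
\]
By the assumption on $\pi$, a subgroup of index $j$ has a presentation with at
least $j+1$ more generators than relators. Hence $\dim H_1 (B_r ; \Q) > N^r$, and
we can take $B = B_r$ with $r$ large.

(2) Take $B$ as in (1) with $\epsilon = 1$, and let $B' \subset B$ be a normal
subgroup of $\pi$ of finite index. The map $H_1 (B';\Q) \to H_1 (B;\Q)$ is
surjective, and it sends $H_1^\phi (B';\Q)$ into $H_1^\phi (B;\Q)$. So
$H_1^\phi (B';\Q)$ is a proper subspace. $\qquad \Box$\\

For a finite cover $\Sigma'$ of a surface $\Sigma$, let $H_1^\scc (\Sigma')$ be the
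span of the elevations of the simple closed curves on $\Sigma$.

\begin{prop}\label{prop:scc}
Let $\Sigma$ be a closed oriented surface of genus at least two and let $p$ be a
prime. There exist a finite cover $\Sigma_0 \to \Sigma$ and a tower of cyclic
covers $\Sigma_r \to \Sigma_0$, of degree $p^r$, such that:
\begin{enumerate}
\item the dimension of $H_1^\scc (\Sigma_r ; \Q)$ does not depend on $r$;
\item the intersection form on $H_1^\scc (\Sigma_r ; \Z)$ is divisible by $p^r$.
In particular it is not unimodular for $r \geq 1$.
\end{enumerate}
\end{prop}
\begin{proof}
The nontrivial elements of $\pi = \pi_1 (\Sigma)$ that are freely homotopic to
simple closed curves lie in finitely many $\mathrm{Aut}(\pi)$-orbits. As $\pi$ is
residually a finite $p$-group, some characteristic subgroup of $p$-power index
contains none of them. (This reduction is taken from \cite{MaPu,Klu}.) Let $\phi$
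be the quotient map, and let $\Sigma_r$ be the cover associated to
$\lambda^{-1} (p^r \Z)$.

On every elevation to $\Sigma_0$ of an essential simple closed curve, $\lambda$ is
prime to $p$. So the full preimage in $\Sigma_r$ of such an elevation is connected.
Hence $H_1^\scc (\Sigma_r ; \Z)$ is the image of the nonzero group
$H_1^\scc (\Sigma_0 ; \Z)$ under the transfer. The transfer is injective and it
multiplies intersection numbers by $p^r$.
\end{proof}

The failure of unimodularity was expected in \cite{BPS}. Divisibility of the form
by an odd prime can also be extracted from the covers constructed in \cite{Klu}.\\

\emph{Proof of Theorem \ref{thm:fibre}.}\\
The group $\pi = \pi_1 (M)$ is torsion-free, hyperbolic and cubulated
\cite{KaMa,BeWi}. By \cite[Theorem 9.2]{Ago} there is a subgroup $A' \subset A$ of
finite index $j$, such that the associated cover $M'$ fibres over the circle. Let
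$\mu : A' \to \Z$ be the class of this fibration. It is represented by a nowhere
vanishing closed 1-form. The same then holds for
\[
\mu' = b \mu + \lambda |_{A'} ,
\]
when $b$ is a sufficiently large multiple of $j! \, N$. By \cite{Tis}, $M'$ fibres
over the circle with a connected fibre $S$ such that $\pi_1 (S) = \ker \mu'$.

Let $g \in \pi$ and suppose that $p$ divides the order of $\phi (g)$. We have
$g_{A'} = (g_A)^m$ with $1 \leq m \leq j$, so
\[
v_p (\lambda (g_{A'})) = v_p (m) \leq v_p (j!) < v_p (b) .
\]
Hence $\mu' (g_{A'}) \neq 0$. Every positive power of $g$ that lies in $A'$ is a
positive power of $g_{A'}$, so none of them lies in $\pi_1 (S)$. $\qquad \Box$

\appendix

\section{Pro-$p$ elements and wall homomorphisms}

Here we show that walls detect all pro-$p$ elements. This holds for every special
cube complex, hyperbolic or not.

\begin{prop}\label{prop:detect}
Let $X$ be a special cube complex with fundamental group $G$, and let $y \in \wh G$
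be a nontrivial pro-$p$ element. There exist a subgroup $K \subset G$ of finite
index with $y \in \ov K$, and a wall homomorphism $\ell$ on $K$ such that
$\ell (y) \neq 0$ in $\Z_p$.
\end{prop}
\begin{proof}
We say that $y$ is detected if such $K$ and $\ell$ exist. This may be checked in
any finite cover whose completed fundamental group contains $y$.

Call a map $f : X \to X'$ cubical if on each cube it is a coordinate projection
followed by the characteristic map of a cube of $X'$, and if it respects the
orientations of the edges that it does not collapse. Such a map either collapses
all edges of a given wall, or it sends them all into one wall. So wall
homomorphisms pull back to wall homomorphisms. Lifts of cubical maps to covers are
again cubical. Consequently
\begin{equation}\label{eq:pullback}
\text{if $f$ is cubical and $f_* (y)$ is detected, then $y$ is detected.}
\end{equation}
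We treat three cases, in order of increasing generality.

\textbf{Graphs.} Choose a homomorphism $\psi$ from $G$ to a finite group with
$\psi (y) \neq 1$. Then $\psi (y)$ generates a nontrivial cyclic $p$-group. Its
preimage $K$ has a homomorphism to $\Z / p \Z$ which is nonzero on $y$. Since $K$
is free, that lifts to a homomorphism $K \to \Z$. In a graph every edge is a wall,
so this is a wall homomorphism.

\textbf{Salvetti complexes.} Let $G$ be a right-angled Artin group and let $X$ be
its Salvetti complex. We use induction on the number of standard generators. For
the trivial group there is nothing to prove. Pick a generator $s$, let $G'$ be
generated by the other ones and let $G'' \subset G'$ be generated by those which
are adjacent to $s$ in the defining graph. The retraction $\tau : G \to G'$ that
kills $s$ comes from a cubical map. If $\tau (y) \neq 1$, we are done by induction
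and \eqref{eq:pullback}.

Suppose that $\tau (y) = 1$. Choose a homomorphism $\psi$ from $G$ to a finite
group $P$ with $\psi (y) \neq 1$, and put $P' = \psi (G')$ and $P'' = \psi (G'')$.
The closure of $K = \ker (\psi \circ \tau)$ contains $y$. The cover $X_K$ has
vertex set $P'$. At $b \in P'$ it has a loop labelled $s$, and for every other
generator $u$ an edge from $b$ to $b \psi (u)$.

Let $Z$ be a wedge of circles indexed by $P' / P''$. We send the loop labelled $s$
at $b$ to the circle $bP''$, and we collapse all other edges. All edges labelled
$s$ in one cube go to the same circle, so this extends to a cubical map
$f : X_K \to Z$. As $\psi (s)$ commutes with $P''$, there is a homomorphism
\[
\psi' : \pi_1 (Z) \to P, \qquad bP'' \mapsto b \, \psi (s) \, b^{-1} .
\]
Let $\gamma$ be an edge path in $X_K$ which starts at 1 and spells $g \in G$. It
ends at $\psi (\tau (g))$, and induction on its length shows that
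\[
\psi (g) = \psi' (f(\gamma)) \, \psi (\tau (g)) .
\]
In particular $\psi = \psi' \circ f_*$ on $K$, and by continuity on $\ov K$. Hence
$f_* (y) \neq 1$, and $y$ is detected by the case of graphs and
\eqref{eq:pullback}.

\textbf{Special cube complexes.} The local isometry $f$ from $X$ to a Salvetti
complex is cubical. By Theorem \ref{thm:known}.(2) it identifies $G$ with a retract
of a subgroup of finite index, so it is injective on profinite completions. Thus
$f_* (y) \neq 1$, and we conclude with the previous case and \eqref{eq:pullback}.
\end{proof}

\end{document}
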